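\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{\Delta_{\mathrm{count}}}
\newcommand{\Dl}{\Delta_{\mathrm{loc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\na}{NA}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{How much can a diffraction minimum resolve? Minimax limits for adaptive illumination of many sources}
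\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probing a specimen with a minimum of the excitation light can separate molecules at a small fraction of the wavelength, even when they emit simultaneously. This raises the question of what a linear microscope can achieve when the sources are numerous, their arrangement is unknown, and the illumination may be redesigned after every pulse. We answer it in a minimax framework. Let $n$ be the number of detected photons and $b$ the residual intensity in the minima relative to the peak. In units of the wavelength, up to $k$ sources can be counted down to a separation of order $(b^2/n)^{1/(4k-4)}$, and $k$ sources can be localized down to a separation of order $\max\{(b/n)^{1/(2k)},(b^2/n)^{1/(4k-2)}\}$. No band-limited illumination strategy does better, and the constants do not depend on $k$, $n$ or $b$. One adaptive scheme attains both limits once $n$ exceeds $\log(2/b)$ times a polynomial in $k$, and for localization the logarithm is necessary. Thus, with sufficiently deep minima, any fixed number of sources can be resolved from logarithmically many photons. At fixed contrast, on the other hand, the diffraction limit returns when $k$ reaches the order of $\log n$.
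\end{abstract}

\noindent\textit{AMS classification numbers:} 62C20, 62L05, 62K05, 41A05, 94A12.

\section{Introduction}

\subsection{Diffraction and photon noise}

A lens of numerical aperture $\na$ transmits light of wavelength $\lambda$ only at spatial frequencies up to $2\pi\na/\lambda$. Both the image of a point and the smallest spot that the lens can illuminate therefore have a width of order $\lambda/\na$. Throughout the paper, lengths are measured in units of $\lambda/(2\pi\na)$.

Point sources closer than this can still be separated, but the cost in photons is high. Two clusters of $k$ sources with spacing $\Delta$ can share their first $2k-2$ moments. Their images then differ by a term of order $\Delta^{2k-1}$, which has to be detected against the shot noise of the whole cluster. For a regular point spread function and $n$ photons, the resulting resolution is of order
\begin{equation}\label{eq:passive}
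n^{-1/(4k-2)},
\end{equation}
see \cite{HK,WY}. Most super-resolution techniques avoid this slow rate by switching molecules on and off, so that neighbors do not emit together.

\subsection{From maxima to minima}

Shot noise can also be reduced by keeping the specimen in the dark. In MINFLUX \cite{Balz}, a zero of the excitation light is placed at the presumed position of a molecule. The molecule emits only to the extent that this guess is wrong, and repeated correction of the guess gives a precision that improves exponentially with the number of photons \cite{Gwosch}. The process ends when the signal falls to the level of the background, since no real minimum is perfectly dark.

MINFLUX treats one emitter at a time. Hensel, Wirth, Schwarz and Hell \cite{Hensel} showed that a minimum also separates sources that emit together. They measured distances down to 8\,nm between two fluorophores and also treated small regular arrays. Their method needs neither switching nor a nonlinear response.

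It is then natural to ask how far the principle extends. For an unknown arrangement of many sources, the minima have to be put at many unknown positions, and the search for these positions consumes photons. Moreover, a band-limited field with closely spaced zeros is very weak between them, so that the signal competes with the background. We determine the outcome of these effects, optimized over all illumination strategies, for every number of sources. The model is described in Section~\ref{sec:stat} and the results in Section~\ref{sec:main}. The proofs are in the appendices.

\section{Statistics}\label{sec:stat}

\subsection{Statistical model}

The specimen is a probability measure $\mu=\sum_j w_j\delta_{x_j}$ on $\R^d$, where $x_j$ is the position of a source and $w_j$ its relative brightness. The focal plane corresponds to $d=2$, but the arguments apply to every $d\ge1$.

Let $\J$ be the set of continuous functions $J:\R^d\to[0,1]$ whose distributional Fourier transform is supported in $\{|\xi|\le2\}$. We call its elements \emph{patterns}. The set contains the intensity $|E|^2$ of every field $E$ with $|E|\le1$ and frequencies in the unit ball, as well as all incoherent mixtures of such intensities. The response of the specimen to $J$ is
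\begin{equation}\label{eq:response}
g_\mu(J)=b+\int J\dd\mu .
\end{equation}
Here $b\in(0,1]$ is the background relative to the largest admissible intensity, so that $1/b$ measures the contrast.

The specimen is probed by pulses. Pulse $i$ has a pattern $J_i\in\J$ and a strength $t_i\in(0,1/4]$. Its outcome $Y_i\in\{0,1\}$ records whether a photon is detected, and
\begin{equation}\label{eq:model}
\Pb_\mu(Y_i=1\mid U,Y_1,\dots,Y_{i-1})=t_i\,g_\mu(J_i)\le\tfrac12 .
\end{equation}
The variable $U$ is an auxiliary randomization whose law does not depend on $\mu$.

\begin{definition}
A \emph{scheme with $n$ photons} chooses $(J_i,t_i)$ as a measurable function of $(U,Y_1,\dots,Y_{i-1})$. It stops at the pulse $i_n$ that yields the $n$th photon, where $i_n<\infty$ almost surely, and returns a measurable function of $(U,Y_1,\dots,Y_{i_n})$.
\end{definition}

The number of pulses is unrestricted. Only detected photons are charged, including those from the background. This reflects the fact that fluorophores bleach after a limited number of emissions.

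\begin{remark}\label{rem:pixels}
A pixelated detector with background can be reduced to \eqref{eq:model}. Suppose that a photon appears in pixel $s$ with probability $t\pi_s(b+\int JH_s\dd\mu)$, where $H_s\in\J$ is a detection profile and $(\pi_s)$ is a probability vector. Such data can be simulated by drawing $s$ from $(\pi_s)$ and applying the pattern $JH_s$, whose bandwidth is at most doubled. The lower bounds on resolution given below therefore persist after division by~2.
\end{remark}

\subsection{Counting and localization problems}

For $k\ge1$ and $0<\Delta\le1$, let $\M(k,\Delta)$ consist of the probability measures with at most $k$ atoms such that
\[
x_j\in[-k,k]^d,\qquad |x_j-x_l|\ge\Delta\quad(j\ne l),\qquad w_j\ge16^{1-k}.
\]
Let $\M^{=}(k,\Delta)$ be the subset with exactly $k$ atoms. The field of view is large enough to hold a chain of $k$ sources at unit spacing. The weights are unknown, and equal weights are allowed.

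In the \emph{counting problem} one has to find the number of atoms of $\mu\in\M(k,\Delta)$. In the \emph{localization problem} one has to estimate $\supp\mu$ in Hausdorff distance, for $\mu\in\M^=(k,\Delta)$.

\subsection{Statistical resolution}

\begin{definition}\label{def:res}
Fix $k$, $n$ and $b$. All schemes below have $n$ photons.
\begin{enumerate}
\item The \emph{counting resolution} $\Dc$ is the infimum of the $\Delta\in(0,1]$ for which some scheme returns the number of atoms with probability at least $3/4$, for every $\mu\in\M(k,\Delta)$.
\item The \emph{precision} $\eps(\Delta)$ is the infimum of the $\eps>0$ for which some scheme returns a finite set within Hausdorff distance $\eps$ of $\supp\mu$ with probability at least $3/4$, for every $\mu\in\M^=(k,\Delta)$.
\item The \emph{localization resolution} $\Dl$ is the infimum of the $\Delta\in(0,1]$ with $\eps(\Delta)<\Delta/4$.
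\end{enumerate}
A resolution is set equal to $1$ if no $\Delta$ qualifies.
\end{definition}

For $k=2$, the first item is a composite version of the testing definition of resolution in \cite{KMW}.

\section{Main theorem and discussion}\label{sec:main}

\subsection{Assumptions}

The lower bounds need no further hypothesis. For the upper bounds there must be enough photons to find out where the minima belong. Put $m=\binom{k+d}{d}$.

\begin{assumption}\label{ass}
$n\ge10^5\,m^4\log_2(2/b)$.
\end{assumption}

In fixed dimension, this threshold is polynomial in the number of sources and logarithmic in the contrast. It does not involve $\Delta$.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $d$, such that the following lower bounds hold for all $k,n\ge1$ and $b\in(0,1]$, and the following upper bounds hold under Assumption~\ref{ass}.
\begin{description}
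\item[(a) Counting.] For $k\ge2$,
\[
\Big(\frac{b^2}{n}\Big)^{\frac1{4k-4}}\le\Dc\le C\Big(\frac{b^2}{n}\Big)^{\frac1{4k-4}} .
\]
\item[(b) Precision.] For $0<\Delta\le1$,
\[
\min\Big\{\frac\Delta4,\frac{r}{20k}\Big\}\le\eps(\Delta)\le C^kr,
\qquad\text{where}\quad
r=\frac1{\sqrt n}\Big(\frac{\sqrt b}{\Delta^{k-1}}+\frac{b}{\Delta^{2k-2}}\Big).
\]
\item[(c) Localization.]
\[
\frac{\Delta_0}{5}\le\Dl\le C\Delta_0,
\qquad\text{where}\quad
\Delta_0=\max\Big\{\Big(\frac bn\Big)^{\frac1{2k}},\Big(\frac{b^2}{n}\Big)^{\frac1{4k-2}}\Big\}.
\]
\end{description}
All upper bounds are attained with the same illumination rule, which does not depend on $\Delta$.
\end{theorem}

For fixed $k$ and $\Delta$, part (b) gives a precision $O(\sqrt b)$ from $O(\log(1/b))$ photons as $b\to0$. The next result shows that this number cannot be reduced by more than a constant factor.

\begin{theorem}\label{thm:log}
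Let $k\ge1$ and $0<\Delta\le1$. If $n\le\frac1{110}\log(1/b)$, then $\eps(\Delta)\ge b^{1/4}$.
\end{theorem}

\begin{remark}
The two resolutions are determined up to a factor independent of $k$, whereas the precision is determined up to a factor exponential in $k$. We do not claim that the factor $10^5m^4$ in Assumption~\ref{ass} is optimal. The lower bounds in Theorem~\ref{thm:main} use sources of unequal brightness, and they need not hold if the brightnesses are known to be equal.
\end{remark}

\subsection{Strategy of the proof}

For the lower bounds, the information carried by one photon is bounded by the squared \emph{relative} difference of two responses \eqref{eq:response}, whatever the past of the experiment. We apply this to interlacing configurations with matching moments. Bernstein's inequality for the intensity gives the terms that involve $b^2/n$. Interpolation of the underlying field gives the term that involves $b/n$.

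For the upper bounds, we restrict the field to a space of dimension $m$. The response then becomes a quadratic form with a matrix $S_\mu$. Its eigenvalues may range from $b$ to order one, and the small ones contain the information about fine structure. The scheme repeatedly weakens the directions from which photons arrive. Each round halves the expected condition number, up to an additive term. After $O(\log(2/b))$ rounds, $S_\mu$ can be estimated with relative error of order $n^{-1/2}$ in all directions at once. An interpolation lemma, with constants that are only exponential in $k$, converts this into statements about the atoms.

For Theorem~\ref{thm:log}, we bound the number of distinguishable photon records. The pulses are placed on a time axis defined by the log-determinant of the accumulated illumination, and this axis has length $O(n+\log(1/b))$.

\subsection{Physical implications}

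\paragraph{Deep minima.}
Fix $k$ and a target resolution $\Delta$, and suppose that the contrast can be raised until $b=(\Delta/C)^{2k}$. By Theorem~\ref{thm:main}(c), $O(\log(2/\Delta))$ photons then suffice for every arrangement. The rate \eqref{eq:passive} would require a number of order $\Delta^{-(4k-2)}$. Hence the exponential photon efficiency of MINFLUX extends to any fixed number of simultaneously emitting sources.

\paragraph{Two regimes.}
The first term of $\Delta_0$ dominates exactly when $bn^{k-1}\le1$. For one source this is always the case, and the precision is of order $\sqrt{b/n}$. For $k\ge2$ and fixed $b$, the second term dominates for large $n$. The exponent of $n$ is then the same as in \eqref{eq:passive}, and the benefit of the minima is that $n$ is replaced by $n/b^2$. In this regime a tenfold increase in contrast is worth a hundredfold increase in photons.

\paragraph{Many sources.}
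The benefit shrinks rapidly with $k$, as Table~\ref{tab} illustrates. If $4k-4\ge\log(n/b^2)$, then part (a) gives $\Dc\ge1/e$, which is $\lambda/(2\pi e\na)$ in physical units. Thus linear illumination cannot overcome the diffraction limit by more than a constant factor, in the worst case, once the number of sources exceeds the order of $\log(n/b^2)$. Switching and saturation escape this conclusion because they are not described by \eqref{eq:response}.

\begin{table}[h]
\centering
\caption{The factor $b^{-1/(2k-2)}$ by which contrast reduces both bounds in Theorem~\ref{thm:main}(a).}\label{tab}
\begin{tabular}{|l|rrrr|}\hline
 & $k=2$ & $k=3$ & $k=5$ & $k=10$\\\hline
$b=10^{-2}$ & 10 & 3.2 & 1.8 & 1.3\\
$b=10^{-4}$ & 100 & 10 & 3.2 & 1.7\\\hline
\end{tabular}
\end{table}

\subsection{Related work}

The closest work is \cite{Hensel}, whose analysis uses Cram\'er--Rao bounds for two sources and for arrangements described by few parameters. Precision bounds for iterative localization of a single emitter are given in \cite{Balz,Gwosch,Kal}. The preprint \cite{Abbe} defines resolution for several emitters in a similar worst-case manner, under Poisson counts with background, and derives a lower bound from two competing configurations. Its resources are illumination intensity and acquisition time. Under a photon budget, an upper bound must in addition keep the unknown sources dark while they are being found. We know of no earlier matching bounds in this setting for an arbitrary number of sources.

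Without adaptive illumination, the exponent in \eqref{eq:passive} comes from the theory of finite mixtures \cite{HK,WY}; see \cite{GN} for the number of components. The rate $n^{-1/4}$ for testing one source against two under Poisson noise is established in \cite{KMW}, and agrees with Theorem~\ref{thm:main}(a) for $k=2$ and $b=1$. The corresponding theory for bounded deterministic noise is developed in \cite{Donoho,BGY,LZ}, and for multiple illuminations in \cite{LA}. In that theory the noise does not decrease when the specimen is dark, which is the effect studied here. The moment-matching configurations in our lower bounds are of the type used throughout this literature.

Mode sorting \cite{TNL} creates minima on the detection side. Adaptive versions for several sources have been studied numerically \cite{MZ,Choi}.

Several of our tools come from other fields. The estimator within a round is the real form of a standard estimator in quantum tomography \cite{GKKT}. Successive refinement to obtain relative accuracy for a matrix appears in private covariance estimation \cite{KLSU} and in adaptive tomography \cite{CHLLS}. Lemma~\ref{lem:interp} rests on Kergin interpolation \cite{Kergin}. The proof of Theorem~\ref{thm:log} combines Shtarkov's sum of maximal likelihoods \cite{Sht} with the log-determinant potential used for linear bandits \cite{APS}.

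\appendix

\section{Appendix: Proof of the main theorem}

We write $c$ and $C$ for positive constants that depend only on $d$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\preceq$ the positive semidefinite order.

\subsection{Lower bounds}\label{sec:lower}

For two specimens put
\[
\eta(\mu,\nu)=\sup_{J\in\J}\frac{|g_\mu(J)-g_\nu(J)|}{\sqrt{g_\mu(J)g_\nu(J)}} .
\]

\begin{lemma}\label{lem:kl}
For every scheme with $n$ photons and every event $A$ determined by its data,
\[
|\Pb_\mu(A)-\Pb_\nu(A)|\le\sqrt n\,\eta(\mu,\nu).
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta(\mu,\nu)$, $p_i=t_ig_\mu(J_i)$ and $q_i=t_ig_\nu(J_i)$. Since $q_i\le1/2$, the Kullback--Leibler divergence between the two Bernoulli laws is at most
\[
\frac{(p_i-q_i)^2}{q_i(1-q_i)}\le2\eta^2p_i .
\]
The event $\{i\le i_n\}$ is determined before pulse $i$. Hence, for every integer $N$,
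\begin{equation}\label{eq:wald}
\E_\mu\sum_{i\le i_n\wedge N}p_i=\E_\mu\sum_{i\le i_n\wedge N}Y_i\le n .
\end{equation}
By the chain rule, the laws of the data up to pulse $i_n\wedge N$ have divergence at most $2n\eta^2$. Pinsker's inequality gives the assertion for $A\cap\{i_n\le N\}$. Now let $N\to\infty$.
\end{proof}

In particular, if $\sqrt n\,\eta(\mu,\nu)<1/2$, there are no two disjoint events that have probability at least $3/4$ under $\mu$ and $\nu$, respectively.

We use two estimates for $\eta$:
\begin{align}
\eta(\mu,\nu)&\le\frac1b\,\sup_{J\in\J}\Big|\int J\dd(\mu-\nu)\Big|,\label{eq:eta1}\\
\eta(\mu,\nu)&\le\frac2{\sqrt b}\,\sup_{J\in\J}\Big|\Big(\int J\dd\mu\Big)^{1/2}-\Big(\int J\dd\nu\Big)^{1/2}\Big|.\label{eq:eta2}
\end{align}
The first follows from $g_\mu,g_\nu\ge b$. For the second, write the quotient defining $\eta$ as $|g_\mu^{1/2}-g_\nu^{1/2}|(g_\mu^{-1/2}+g_\nu^{-1/2})$ and use $|\sqrt{b+u}-\sqrt{b+v}|\le|\sqrt u-\sqrt v|$.

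All configurations in the lower bounds lie on the first coordinate axis, which we identify with $\R$. On this axis a pattern $J$ is the restriction of an entire function of exponential type at most $2$, with values in $[0,1]$. By the Fej\'er--Riesz factorization for such functions \cite[Section~7.5]{Boas}, there is an entire function $E$ of exponential type at most $1$ with $J=|E|^2$ on $\R$. Bernstein's inequality \cite[Chapter~11]{Boas} then yields
\begin{equation}\label{eq:bern}
\sup_\R|J^{(j)}|\le2^j,\qquad\sup_\R|E^{(j)}|\le1\qquad(j\ge0).
\end{equation}
We also use the Hermite--Genocchi bound for divided differences of a complex-valued function at real, possibly repeated, nodes:
\begin{equation}\label{eq:HG}
|f[s_0,\dots,s_j]|\le\sup_\R|f^{(j)}|/j! .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(a)]
Let $l=2k-2\ge2$. Give the point $j\Delta/2$ the mass $2^{1-l}\binom lj$, for $0\le j\le l$. Let $\mu$ consist of the points with even $j$ and $\nu$ of those with odd $j$. Both measures belong to $\M(k,\Delta)$, and they have $k$ and $k-1$ atoms. Their difference acts as a finite difference of order $l$, so \eqref{eq:bern} gives
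\[
\Big|\int J\dd(\mu-\nu)\Big|\le2^{1-l}(\Delta/2)^l\,2^l\le\tfrac12\Delta^{l}.
\]
By \eqref{eq:eta1}, $\sqrt n\,\eta(\mu,\nu)<1/2$ whenever $\Delta^{2k-2}<b/\sqrt n$. For these $\Delta$, Lemma~\ref{lem:kl} excludes a scheme that counts correctly.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(b)]
Let $0<s\le\Delta/2$ and put $x_j=j\Delta$ and $y_j=j\Delta+s$ for $0\le j\le k-1$. These nodes alternate, so their divided difference has the form
\[
f[x_0,y_0,\dots,x_{k-1},y_{k-1}]=\sum_j\alpha_{k-1-j}f(y_j)-\sum_j\alpha_jf(x_j),
\]
where
\[
\frac1{\alpha_j}=s\,\Delta^{2k-2}\big(j!\,(k-1-j)!\big)^2\theta_j,\qquad
\theta_j=\prod_{i=1}^{j}\Big(1-\frac{s}{i\Delta}\Big)\prod_{i=1}^{k-1-j}\Big(1+\frac{s}{i\Delta}\Big).
\]
Each factor with index $i$ lies between $i/(i+1)$ and $(i+1)/i$. Since the first product is at most $1$ and the second at least $1$, we get $1/k\le\theta_j\le k$. Put
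\[
Z=\sum_j\alpha_j,\qquad\mu=Z^{-1}\sum_j\alpha_j\delta_{x_j},\qquad\nu=Z^{-1}\sum_j\alpha_{k-1-j}\delta_{y_j}.
\]
The $\alpha_j$ are proportional to $\binom{k-1}{j}^2/\theta_j$, so every weight is at least $k^{-2}4^{1-k}\ge16^{1-k}$. Hence $\mu,\nu\in\M^=(k,\Delta)$. Their supports are at Hausdorff distance $s$, and their moments agree up to order $2k-2$.

From $Z\ge\alpha_0$, \eqref{eq:bern} and \eqref{eq:HG} we obtain
\begin{equation}\label{eq:int}
\Big|\int J\dd(\mu-\nu)\Big|
\le\frac{2^{2k-1}}{(2k-1)!}\,k\,\big((k-1)!\big)^2s\Delta^{2k-2}
=\frac{2^{2k-1}}{\binom{2k-1}{k}}\,s\Delta^{2k-2}\le2ks\Delta^{2k-2}.
\end{equation}

Next, write $J=|E|^2$ and let $P$ be the polynomial of degree at most $k-1$ that agrees with $E$ at $x_0,\dots,x_{k-1}$. On $\R$ the function $|P|^2$ is a polynomial of degree at most $2k-2$. Therefore
\[
\|E\|_{L^2(\mu)}=\|P\|_{L^2(\mu)}=\|P\|_{L^2(\nu)} .
\]
Newton's remainder formula, together with \eqref{eq:bern} and \eqref{eq:HG}, gives
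\[
|E(y_j)-P(y_j)|\le\frac1{k!}\prod_{i=0}^{k-1}|y_j-x_i|
=\frac{j!\,(k-1-j)!\,\theta_{k-1-j}}{k!}\,s\Delta^{k-1}\le s\Delta^{k-1}.
\]
By the triangle inequality in $L^2(\nu)$,
\begin{equation}\label{eq:field}
\big|\|E\|_{L^2(\mu)}-\|E\|_{L^2(\nu)}\big|\le s\Delta^{k-1}.
\end{equation}

Inserting \eqref{eq:int} into \eqref{eq:eta1} and \eqref{eq:field} into \eqref{eq:eta2}, we find
\[
\sqrt n\,\eta(\mu,\nu)\le2ks\sqrt n\,\min\Big\{\frac{\Delta^{2k-2}}{b},\frac{\Delta^{k-1}}{\sqrt b}\Big\}\le\frac{4ks}{r}.
\]
For $s=\min\{\Delta/2,r/(10k)\}$ this is less than $1/2$. No set is within Hausdorff distance less than $s/2$ of both supports. Lemma~\ref{lem:kl} thus gives $\eps(\Delta)\ge s/2$.
\end{proof}

\subsection{The illumination scheme}

Define $z:\R^d\to[-1,1]^d$ by applying the function $\sin(\cdot/k)$ to each coordinate. As $\cos1>1/2$,
\begin{equation}\label{eq:lip}
|z(x)-z(y)|\ge\frac{|x-y|}{2k}\qquad\text{for }x,y\in[-k,k]^d .
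\end{equation}
Let $\mathcal P_l$ be the set of functions $Q\circ z$, where $Q$ is a real polynomial of total degree at most $l$ with $|Q|\le1$ on $[-1,1]^d$. Put
\[
\tau=\frac{30m^2}{\sqrt n},\qquad\beta=2^dmb .
\]
Assumption~\ref{ass} implies $\tau\le1/10$.

\begin{proposition}\label{prop:scheme}
Suppose that Assumption~\ref{ass} holds, and let $\M$ be $\M(k,\Delta)$ or $\M^=(k,\Delta)$. There is a scheme with $n$ photons, with an illumination rule independent of $\M$, that returns some $\nu\in\M$ with the following property. For every $\mu\in\M$, with probability at least $3/4$, all $p,q\in\mathcal P_k$ satisfy
\begin{equation}\label{eq:pq}
\Big|\int pq\dd(\mu-\nu)\Big|\le5\tau\Big(\beta+\int p^2\dd\nu\Big)^{1/2}\Big(\beta+\int q^2\dd\mu\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the response as a quadratic form.}
For multi-indices $\alpha$ with $|\alpha|\le k$, let $T_\alpha$ be the product of the Chebyshev polynomials of degrees $\alpha_1,\dots,\alpha_d$ in the respective coordinates. Define
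\[
\phi(x)=m^{-1/2}\big(T_\alpha(z(x))\big)_{|\alpha|\le k}\in\R^m,\qquad
S_\mu=bI+\int\phi\phi^\top\dd\mu .
\]
We have $|\phi|\le1$ on $\R^d$. The entries of $\phi$ are trigonometric polynomials with frequencies in the unit ball. Thus, for every unit vector $v$, the function $J_v=\langle v,\phi\rangle^2$ is a pattern, and $g_\mu(J_v)=v^\top S_\mu v$.

\emph{Step 2: one round.}
A round is specified by an invertible $m\times m$ matrix $W$ and a photon number $N$. For each pulse, draw an independent uniform unit vector $u\in\R^m$. Apply the pattern $J_{Wu/|Wu|}$ with strength $|Wu|^2/(4\|W\|^2)$. Continue until $N$ photons have been detected, which happens almost surely.

Given $u$, the probability of a photon is $u^\top W^\top S_\mu Wu/(4\|W\|^2)$. Conditionally on the earlier rounds, the vectors $u_1,\dots,u_N$ that produced photons are therefore independent, with density $m\,u^\top\rho u$ relative to the uniform law. Here
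\[
\rho=\rho_\mu(W)=\frac{W^\top S_\mu W}{\tr(W^\top S_\mu W)} .
\]
The fourth moments of the uniform law give $\E\,u_1u_1^\top=(I+2\rho)/(m+2)$. Hence the matrices $((m+2)u_ju_j^\top-I)/2$ have mean $\rho$. Their squared Frobenius norm is $(m^2+3m)/4\le m^2$.

Let $\hat\rho$ be the positive part of their average. Taking the positive part is the Frobenius projection onto the positive semidefinite cone, which contains $\rho$. Consequently $\zeta=\|\hat\rho-\rho\|$ satisfies
\begin{equation}\label{eq:var}
\E[\zeta^2\mid\text{earlier rounds}]\le m^2/N .
\end{equation}

\emph{Step 3: the search.}
Put $a=1/(8m)$ and start with $W=I$. Perform $L=\lceil\log_2(2/b)\rceil$ rounds with $N=64m^4$ photons each, so that the right-hand side of \eqref{eq:var} is $a^2$. After each round, replace $W$ by $WA^{-1/2}$, where $A=\hat\rho+aI$.

Let $\kappa$ be the reciprocal of the smallest eigenvalue of $\rho$ in a given round, and let $\kappa'$ be its value after the update. Whatever the size of $\zeta$,
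\[
\rho\preceq\hat\rho+\zeta I\preceq(1+\zeta/a)A,\qquad
A\preceq\rho+(a+\zeta)I\preceq\big(1+(a+\zeta)\kappa\big)\rho .
\]
The new $\rho$ is $A^{-1/2}\rho A^{-1/2}$ divided by its trace. The first inequality bounds this trace from above, and the second bounds the smallest eigenvalue from below. Thus
\[
\kappa'\le m(1+\zeta/a)+ma(1+\zeta/a)^2\kappa .
\]
By \eqref{eq:var}, the conditional expectation of $\kappa'$ is at most $2m+4ma\kappa=2m+\kappa/2$. Initially $\kappa\le(mb+1)/b\le2m/b$. After the $L$ updates we therefore have
\begin{equation}\label{eq:kappa}
\E\kappa\le4m+2^{-L}\cdot2m/b\le5m .
\end{equation}
By Assumption~\ref{ass}, the search uses at most $n/2$ photons.

\emph{Step 4: the final round.}
Spend the remaining photons on one round with the current $W$. By \eqref{eq:var} and \eqref{eq:kappa}, $\E[\zeta\kappa]\le5m^2\sqrt{2/n}\le\tau/4$. With probability at least $3/4$ we thus have $\zeta\kappa\le\tau$, and then
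\begin{equation}\label{eq:compat}
(1-\tau)\rho_\mu(W)\preceq\hat\rho\preceq(1+\tau)\rho_\mu(W).
\end{equation}
Return a $\nu\in\M$ for which \eqref{eq:compat} holds with $\nu$ in place of $\mu$, or a fixed element of $\M$ if there is none. The choice can be made measurably, since $\M$ is compact and the condition is closed.

Assume \eqref{eq:compat} and put $\gamma=(1+\tau)/(1-\tau)$. Then $\gamma^{-1}\sigma S_\mu\preceq S_\nu\preceq\gamma\sigma S_\mu$ for some scalar $\sigma>0$. The diagonal entry with index $\alpha=0$ equals $b+1/m$ in both $S_\mu$ and $S_\nu$. Hence $\gamma^{-1}\le\sigma\le\gamma$, and
\[
\gamma^{-2}S_\nu\preceq S_\mu\preceq\gamma^2S_\nu .
\]
Choose a basis in which the form $S_\nu$ is the identity and the form $S_\mu$ is diagonal, with entries $s_i$. Then $|s_i-1|\le(\gamma-\gamma^{-1})\sqrt{s_i}\le5\tau\sqrt{s_i}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bilinear}
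|u^\top(S_\mu-S_\nu)v|\le5\tau\,(u^\top S_\nu u)^{1/2}(v^\top S_\mu v)^{1/2}\qquad(u,v\in\R^m).
\end{equation}

Finally, write $p=\sqrt m\langle u,\phi\rangle$ and $q=\sqrt m\langle v,\phi\rangle$. The $T_\alpha$ are orthogonal under the product arcsine law on $[-1,1]^d$, with squared norms at least $2^{-d}$. Therefore $|u|^2,|v|^2\le2^d$. Multiplying \eqref{eq:bilinear} by $m$ gives \eqref{eq:pq}.
\end{proof}

\subsection{Upper bounds}

We need a field that vanishes at all sources but one and is not too weak at that one. The following lemma is proved in Section~\ref{sec:interp}.

\begin{lemma}\label{lem:interp}
There is $c=c(d)>0$ with the following property. Let $0<\Delta\le1$ and $1\le l\le k$, and let $x_1,\dots,x_l\in[-k,k]^d$ have mutual distances at least $\Delta/2$. Then some $q\in\mathcal P_{k-1}$ satisfies
\[
q(x_1)=(c\Delta)^{k-1},\qquad q(x_2)=\dots=q(x_l)=0 .
\]
\end{lemma}

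Write $h=(c\Delta)^{k-1}$ and $w=16^{1-k}$. We work on the event of Proposition~\ref{prop:scheme}. Since $p$ and $q$ are arbitrary in \eqref{eq:pq}, its conclusion is symmetric in $\mu$ and $\nu$. Note also that $m\le2^{k+d}$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(a)]
Take $\M=\M(k,\Delta)$ and return the number of atoms of $\nu$. Suppose that the answer is wrong. By symmetry we may assume that $\mu$ has more atoms than $\nu$.

The open balls of radius $\Delta/2$ around the atoms of $\mu$ are disjoint. One of them, with center $x$, contains no atom of $\nu$. Lemma~\ref{lem:interp} gives $p\in\mathcal P_{k-1}$ that vanishes on $\supp\nu$ and has $p(x)=h$. Put $V=\int p^2\dd\mu\ge wh^2$. With $q=p$, inequality \eqref{eq:pq} implies $V\le5\tau(\beta+V)$, and hence $V\le10\tau\beta$. This means that
\[
(c\Delta/4)^{2k-2}\le300\cdot2^dm^3\,\frac b{\sqrt n}.
\]
As $k\ge2$, it follows that $\Delta\le C(b^2/n)^{1/(4k-4)}$. For every larger $\Delta\le1$ the answer is therefore correct with probability at least $3/4$. If there is no such $\Delta$, the bound follows from $\Dc\le1$.
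\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(b)]
Take $\M=\M^=(k,\Delta)$ and return $\supp\nu$. Let $x$ be an atom of $\mu$ and $y$ a nearest atom of $\nu$. We may assume $x\ne y$. Every other atom $y'$ of $\nu$ satisfies $\Delta\le|y-y'|\le2|x-y'|$. By Lemma~\ref{lem:interp} there are $p_0,q\in\mathcal P_{k-1}$ with
\[
p_0(x)=q(x)=h,\qquad p_0=0\text{ on }\supp\nu\setminus\{y\},\qquad q=0\text{ on }\supp\mu\setminus\{x\}.
\]
Let $\omega$ be the unit vector in the direction of $z(x)-z(y)$, and put
\[
p=p_0\cdot\frac{\langle z(\cdot)-z(y),\omega\rangle}{2\sqrt d}\in\mathcal P_k .
\]
This function vanishes on $\supp\nu$, and $p(x)\ge h|x-y|/(4k\sqrt d)$ by \eqref{eq:lip}. Only the atom $x$ contributes to the left-hand side of \eqref{eq:pq}. Hence
\[
\frac{wh^2|x-y|}{4k\sqrt d}\le5\tau\sqrt{\beta(\beta+h^2)}\le5\tau\big(\beta+h\sqrt\beta\big).
\]
Substituting the values of $\tau,\beta,h$ and $w$, we obtain
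\[
|x-y|\le\frac{20k\sqrt d\,\tau}{w}\Big(\frac{\sqrt\beta}{h}+\frac\beta{h^2}\Big)\le C^kr .
\]
The same argument with $\mu$ and $\nu$ interchanged completes the bound on the Hausdorff distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\Delta_1=(b/n)^{1/(2k)}$ and $\Delta_2=(b^2/n)^{1/(4k-2)}$. Then
\[
\frac r\Delta=\Big(\frac{\Delta_1}\Delta\Big)^k+\Big(\frac{\Delta_2}\Delta\Big)^{2k-1}.
\]
If $\Delta\le\Delta_0/5$, this is at least $5^k\ge5k$, so part (b) gives $\eps(\Delta)\ge\Delta/4$. Now let $C\ge1$ be the constant of part (b). If $9C\Delta_0\le\Delta\le1$, then $\eps(\Delta)\le C^kr\le2\cdot9^{-k}\Delta<\Delta/4$. Together with $\Dl\le1$, this proves the claim with the constant $9C$.
\end{proof}

\section{Auxiliary proofs}

\subsection{The interpolation lemma}\label{sec:interp}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
For $k=1$ take $q=1$. Let $k\ge2$. By \eqref{eq:lip}, the points $z_j=z(x_j)$ have mutual distances at least $\delta=\Delta/(4k)$.

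We first interpolate by a function of bandwidth $O(1/\delta)$. Put
\[
\chi(u)=\prod_{i=1}^d\Big(\frac{\sin u_i}{u_i}\Big)^{d+1}.
\]
This is the characteristic function of a probability measure on $[-d-1,d+1]^d$, and $|\chi(u)|\le(\sqrt d/|u|)^{d+1}$. By comparison of volumes, the $i$th nearest neighbor of any $z_j$ is at distance at least $\delta i^{1/d}/3$. For a sufficiently large $K=K(d)\ge1$ we thus have
\[
\sum_{j'\ne j}\big|\chi\big(K(z_j-z_{j'})/\delta\big)\big|\le\Big(\frac{3\sqrt d}K\Big)^{d+1}\sum_{i\ge1}i^{-1-1/d}\le\frac12 .
\]
The symmetric matrix with entries $\chi(K(z_j-z_{j'})/\delta)$ therefore has an inverse of norm at most $2$ on $\ell^1$. So there are real $a_j$ with $\sum_j|a_j|\le2$ such that
\[
G(u)=\sum_ja_j\,\chi\big(K(u-z_j)/\delta\big)
\]
equals $1$ at $z_1$ and $0$ at $z_2,\dots,z_l$. We can write $G(u)=\int e^{\mathrm i\langle\xi,u\rangle}\dd\pi(\xi)$. Here $\pi$ is a complex measure of total variation at most $2$, supported in $\{|\xi|\le K'/\delta\}$ with $K'=(d+1)\sqrt d\,K$.

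We now replace each exponential by a polynomial. With $f(s)=e^{\mathrm is}$ and $s_j=\langle\xi,z_j\rangle$, put
\[
Q_\xi(u)=\sum_{j=0}^{l-1}f[s_1,\dots,s_{j+1}]\prod_{i=1}^j\langle\xi,u-z_i\rangle .
\]
This polynomial has degree at most $k-1$ in $u$ and is continuous in $\xi$. By Newton's formula it agrees with $e^{\mathrm i\langle\xi,u\rangle}$ at $z_1,\dots,z_l$. For $u\in[-1,1]^d$ and $\xi\in\supp\pi$ we have $|\langle\xi,u-z_i\rangle|\le kB$, where $B=8\sqrt d\,K'/\Delta\ge1$. By \eqref{eq:HG},
\[
|Q_\xi(u)|\le\sum_{j=0}^{k-1}\frac{(kB)^j}{j!}\le e^kB^{k-1}.
\]
Hence $Q=\operatorname{Re}\int Q_\xi\dd\pi(\xi)$ agrees with $G$ at the nodes, and on the cube $|Q|\le2e^kB^{k-1}\le(2e^2B)^{k-1}$. The function $q=(2e^2B)^{1-k}\,Q\circ z$ has the required properties, with $c=1/(16e^2\sqrt d\,K')$.
\end{proof}

\subsection{Proof that logarithmically many photons are necessary}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
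We again work on the first coordinate axis. For $0\le x\le b^{1/8}$, let $\mu_x\in\M^=(k,\Delta)$ give mass $1/k$ to $x$ and to each of the $k-1$ points $-1,\dots,-(k-1)$. Write $\Pb_x$ and $g_x$ for the corresponding law and response.

\emph{Step 1: reduction to forms in four variables.}
For a pattern $J=|E|^2$ we have $g_x(J)=b'+|E(x)|^2/k$, where $b'\in[b,2]$ depends on $J$ but not on $x$. Let $P$ be the cubic Taylor polynomial of $E$ at $0$. By \eqref{eq:bern}, its coefficients have modulus at most $1$, and $|E(x)-P(x)|\le x^4\le\sqrt b$. Put $\psi=(1,x,x^2,x^3)^\top$. Then $b'+|P(x)|^2/k=\psi^\top R\psi$ for a real positive semidefinite matrix $R$ that depends on $J$ but not on $x$, and
\begin{equation}\label{eq:compare}
\tr R\le6,\qquad\tfrac13\,g_x(J)\le\psi^\top R\psi\le3g_x(J).
\end{equation}

\emph{Step 2: a bound on the likelihood.}
Fix a scheme and condition on $U$. A \emph{record} is the sequence $\omega=(i_1<\dots<i_n)$ of the pulses that yield photons. It determines $t_i$, $J_i$ and the associated matrices $R_i$ for $i\le i_n$. Define $G_0=I$ and
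\[
F_i=G_{i-1}+t_iR_i,\qquad
G_i=\begin{cases}(F_i+I)/2&\text{if }Y_i=1,\\ F_i&\text{if }Y_i=0,\end{cases}\qquad
a_i=\log\frac{\det F_i}{\det G_{i-1}} .
\]
By induction $I\preceq G_i\preceq F_i$. The number $a_i\ge0$ depends only on $Y_1,\dots,Y_{i-1}$, and not on $x$. With $X=F_i^{-1/2}t_iR_iF_i^{-1/2}$ we have $a_i=-\log\det(I-X)\ge\|X\|$. Therefore $t_iR_i\preceq a_iF_i$.

Let $p_i=t_ig_x(J_i)$ and $f_j=\psi^\top F_{i_j}\psi$. By \eqref{eq:compare},
\begin{equation}\label{eq:pf}
p_{i_j}\le3a_{i_j}f_j .
\end{equation}
Put $f_0=0$ and $i_0=0$. Since $|\psi|^2\le4$, the recursion and \eqref{eq:compare} give
\[
f_j\le\tfrac12f_{j-1}+4+3\sum_{i_{j-1}<i\le i_j}p_i .
\]
Summing over $j$ yields $\sum_jf_j\le8n+6\sum_{i\le i_n}p_i$. As $f\le6e^{f/6}$, it follows that
\begin{equation}\label{eq:prodf}
\prod_{j=1}^nf_j\le6^ne^{4n/3}\exp\Big(\sum_{i\le i_n}p_i\Big).
\end{equation}
Using $1-p_i\le e^{-p_i}$ and $p_{i_j}\le1/2$, and then \eqref{eq:pf} and \eqref{eq:prodf}, we obtain
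\begin{equation}\label{eq:lik}
\Pb_x(\omega\mid U)\le e^{n/2}\exp\Big(-\sum_{i\le i_n}p_i\Big)\prod_{j=1}^np_{i_j}\le(18e^2)^n\prod_{j=1}^na_{i_j}.
\end{equation}
The right-hand side is independent of $x$.

\emph{Step 3: summation over records.}
Call a record \emph{regular} if $\sum_{i\le i_n}t_i\le4n/b$. Since $p_i\ge bt_i$, inequality \eqref{eq:wald} and Markov's inequality show that the record is regular with $\Pb_x$-probability at least $3/4$.

For a regular record, $\tr F_{i_n}\le4+24n/b$, and so $\det F_{i_n}\le(7n/b)^4$. At each photon, the passage from $F_i$ to $G_i$ decreases the log-determinant by at most $4\log2$. Writing $\ell=\log(1/b)$, we conclude that
\[
\sum_{i\le i_n}a_i\le4\log(7n/b)+4n\log2\le11n+4\ell=:D .
\]
Put $s_i=a_1+\dots+a_i$ and associate with $\omega$ the box $\prod_{j=1}^n(s_{i_j-1},s_{i_j}]$. Its volume is $\prod_ja_{i_j}$. For regular $\omega$ it lies in the simplex $\{0<u_1<\dots<u_n\le D\}$.

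Different records have disjoint boxes. Indeed, let $j$ be the first index at which $\omega$ and $\omega'$ differ, say $i_j<i_j'$. The outcomes before pulse $i_j$ agree, so both records have the same values $s_i$ for $i\le i_j$. The $j$th interval of $\omega'$ therefore lies to the right of the $j$th interval of $\omega$. Comparing volumes and using \eqref{eq:lik}, we obtain for every value of $U$
\begin{equation}\label{eq:shtarkov}
\sum_{\omega\text{ regular}}\ \sup_{0\le x\le b^{1/8}}\Pb_x(\omega\mid U)\le(18e^2)^n\frac{D^n}{n!}\le\Big(\frac{18e^3D}{n}\Big)^n .
\end{equation}

\emph{Step 4: conclusion.}
Suppose that $\eps(\Delta)<b^{1/4}$, and take a scheme that attains some accuracy $\eps<b^{1/4}$. The interval $[0,b^{1/8}]$ contains at least $b^{-1/8}/2$ integer multiples of $2b^{1/4}$. For each such $x$, consider the event that the record is regular and the output is within $\eps$ of $\supp\mu_x$. This event has $\Pb_x$-probability at least $1/2$. The events are disjoint, because $\supp\mu_x$ and $\supp\mu_{x'}$ are at Hausdorff distance $|x-x'|$. Summing their probabilities and averaging \eqref{eq:shtarkov} over $U$ gives
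\[
\tfrac14\,e^{\ell/8}\le\big(18e^3(11+4\ell/n)\big)^n .
\]
Thus $y=\ell/n$ satisfies $y/8\le\log(72e^3(11+4y))$. This inequality fails for all $y\ge110$, so $n>\ell/110$.
\end{proof}

\end{document}
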